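\documentclass{llncs}
\usepackage{amsmath}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}
\mainmatter
\title{Few Switches on Every Edge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}\noindent
In a cased drawing, an edge has a switch wherever it changes from passing over other edges to passing under them, or back. Eppstein, van Kreveld, Mumford, and Speckmann showed how to minimize the total number of switches, and left open the complexity of minimizing the largest number on one edge. We show that this problem is NP-hard, and that it has a constant-factor approximation in their weaving model. For a straight-line drawing, or any drawing in which two edges cross at most once, we find in polynomial time a casing with at most $25\,\OPT+4$ switches per edge. If edges may cross repeatedly, no constant factor is possible unless $\mathrm{P}=\mathrm{NP}$. The same method shows that four switches per edge suffice whenever two edges cross at most once and the crossing graph has no short odd cycle.
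\end{abstract}

\section{Introduction}

A crossing in a graph drawing is easier to read if one of the two edges is interrupted, so that it appears to pass under the other. An edge that keeps changing between over and under is hard to follow, however. Eppstein, van Kreveld, Mumford, and Speckmann~\cite{EKMS} asked how to choose the upper edge at each crossing so that such changes are rare. They minimized the total number of changes in polynomial time. A small total still allows a single edge to be chopped into many pieces, so they also posed the problem of minimizing the number of changes on the worst edge. Its complexity is the open question with which their paper concludes. In this paper we answer that question.

\paragraph{\bfseries Definitions.}
Let $D$ be a drawing with $m$ edges. Edges are curves without self-intersections that avoid all vertices other than their endpoints. Apart from common endpoints they meet only in finitely many proper crossings, and no three edges share a crossing. The drawing is given by its planarization. It is \emph{simple} if any two edges cross at most once; straight-line drawings are simple. The \emph{crossing graph} has a vertex for each edge of $D$, and two vertices are adjacent if their edges cross.

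A \emph{casing} declares, at each crossing, one edge to be \emph{over} and the other \emph{under}. An \emph{arc} is the part of an edge between two consecutive crossings. It is a \emph{switch} if the edge is over at one end of the arc and under at the other. In the \emph{weaving model} every casing is allowed. In the \emph{stacking model} the casing must come from one top-to-bottom order of the edges. {\sc MinMaxSwitches} asks for a casing that minimizes the largest number of switches on an edge. We write $\OPT$ for this minimum.

\paragraph{\bfseries Related work.}
A casing without switches exists exactly when the crossing graph is bipartite~\cite{EKMS}. The algorithm of~\cite{EKMS} for the total number of switches pairs up the odd faces of the drawing by paths, as in two-layer via minimization~\cite{CKC}. The companion problem of bounding how often each edge passes under another has led to the study of gap-planar graphs~\cite{Bae}. We know of no published hardness result or approximation guarantee for {\sc MinMaxSwitches}.

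The closest algorithmic work concerns trees and matchings that cross every line few times. Fekete, L\"ubbecke, and Meijer~\cite{FLM} studied linear programs for these problems, and logarithmic approximations for trees appear in~\cite{HP,CVZ}. Oveis Gharan and Saberi~\cite{OS} obtained a constant factor for trees by repeatedly taking the middle edge of a large bundle of parallel edges in a planar graph. We use their idea. To respect parities we combine it with a splitting lemma, a $T$-cut version of Zhang's vertex-splitting lemma~\cite{Zhang} and of its planar dual, the folding lemma of Klostermeyer and Zhang~\cite{KZ}.

These tools do not suffice, because splitting creates long curves, and one such curve may cross one edge of $D$ arbitrarily often. Our main new step removes these crossings. We pick two curves from each bundle, and later move the switches from these curves to the boundary of a kind of convex hull that lies between them.

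\paragraph{\bfseries Results.}
Table~\ref{tbl} lists our results. Section~\ref{sec:approx} gives the approximation algorithm, which can also handle a separate bound on each edge. Section~\ref{sec:girth} proves that a simple drawing whose crossing graph has no short odd cycle needs at most four switches per edge, however many crossings it has. Section~\ref{sec:hard} shows that exact optimization is hard, and that a constant factor is impossible for arbitrary curves.

\begin{table}[t]
\centering
\begin{tabular}{|l|l|l|}
\hline
Model & Stacking & Weaving\\
\hline
Deciding $\OPT\le s$, straight-line & NP-complete, $s=1$ & NP-complete, each $s\ge1$\\
Approximation, simple drawings & \emph{open} & $25\,\OPT+4$\\
Approximation, arbitrary curves & no constant factor & no constant factor\\
\hline
\end{tabular}
\medskip
\caption{Results for {\sc MinMaxSwitches}. The last row assumes $\mathrm{P}\ne\mathrm{NP}$.}
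\label{tbl}
\end{table}

\section{Approximating switches}\label{sec:approx}

In this section and the next, $D$ is simple and we use the weaving model. We shorten the edges slightly, so that they meet only at crossings, and we work on the sphere. Components of the crossing graph can be cased independently. We may therefore assume that the crossings and arcs form a connected plane graph $A$. We identify the arcs with the edges of the dual graph $A^*$.

\subsection{Fractional casings}

Let $T$ be a set of evenly many vertices of a multigraph. A \emph{$T$-join} is a set of edges whose odd-degree vertices are exactly those in $T$. A vertex set is \emph{odd} if it contains an odd number of vertices of $T$, and the edges leaving an odd set form a \emph{$T$-cut}. A $T$-join and a $T$-cut share an odd number of edges. The following lemma restates the parity argument of~\cite{EKMS}.

\begin{lemma}\label{lem:join}
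There is a set $T$ of faces of $A$ such that the switch sets of the casings of $D$ are exactly the $T$-joins of $A^*$.
\end{lemma}
\begin{proof}
Fix a casing, and let $T$ be the set of odd-degree vertices of its switch set in $A^*$. Every casing is obtained from it by reversing a set of crossings. This changes the status of the arcs with exactly one end in that set, which form a cut of $A$. The cuts of $A$ are the edge sets of $A^*$ in which all degrees are even.\qed
\end{proof}

A \emph{fractional casing} gives each arc $a$ a weight $x_a\in[0,1]$ so that every $T$-cut has weight at least one. The switch set of a casing is an example. Let $x(e)$ be the total weight of the arcs of edge $e$. Our goal is to round $x$ to a casing with $O(x(e)+1)$ switches on each edge $e$.

Choose an even integer $u\ge 14m$, and let $g=25u+10$. Mark $2\lceil gx_a/2\rceil$ points, called \emph{ticks}, in the interior of each arc $a$. The number $n(e)$ of ticks on $e$ satisfies
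\begin{equation}\label{eq:ticks}
n(e)\le g\,x(e)+2m.
\end{equation}
Place a small closed disc in each face, away from the drawing. Through each tick draw a curve, called a \emph{cord}, that joins the discs of the faces on its two sides and meets $D$ nowhere else. The cords can be drawn disjoint. They form a plane multigraph $H$ whose vertices are the discs. All its degrees are even, and each of its $T$-cuts has at least $g$ cords.

It will be convenient to let an edge change its state anywhere. A \emph{coloring} labels the points of each edge over or under, so that the two edges at each crossing disagree. The label may change along an edge at finitely many points, called \emph{jumps}, which are not crossings. A coloring defines a casing in which every switch contains a jump. If a set of cords is a $T$-join of $H$, then the arcs that contain an odd number of its ticks form a $T$-join of $A^*$. By Lemma~\ref{lem:join}, these ticks are then the jumps of a coloring.

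\subsection{Choosing fences}

We dismantle $H$ step by step. Along the way some cords become \emph{fences}, and parts of the drawing are set aside. The rest of the drawing is the \emph{live part} $L$. A fence is \emph{exposed} from its creation until the live part next to it is set aside. Initially $L=D$ and there are no fences. We maintain four invariants.
\begin{description}
\item[(I1)] All degrees in $H$ are even, $|T|$ is even, and every $T$-cut has at least $g$ cords.
\item[(I2)] $L$ avoids the discs. Every cord carries a set of ticks, meets $L$ exactly in these ticks, and is crossed by $L$ at each of them.
\item[(I3)] The exposed fences are disjoint simple curves that avoid $H$. Each meets $L$ exactly in its ticks, and a live piece of an edge ends at each of these ticks.
\item[(I4)] Every path in $L$ from an exposed fence to a cord, or to another exposed fence, has at least $2u$ ticks in its interior.
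\end{description}
Loops and isolated vertices of $H$ are deleted as soon as they appear. This preserves the invariants. Ticks stay marked on the drawing when their cords are deleted.

If $H$ has a vertex $v\notin T$, we \emph{splice} two cords that are consecutive around $v$. That is, we connect their ends by a curve inside the disc of $v$, and shrink the disc away from that curve. The new cord carries the ticks of both old ones. This preserves (I2)--(I4), and the next lemma lets us preserve (I1).

\begin{lemma}\label{lem:splice}
At every vertex $v\notin T$, some two consecutive cords can be spliced so that every $T$-cut still has at least $g$ cords.
\end{lemma}
\begin{proof}
Describe each cut by its side $X$ that avoids $v$, and write $d(X)$ for its size. All $d(X)$ are even, and so is $g$. Call an odd set \emph{tight} if $d(X)=g$. A splice lowers $d(X)$ by two if the far ends of both cords lie in $X$, and otherwise leaves it unchanged.

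Let $c_1,\dots,c_r$ be the cords at $v$ in order, and suppose that no pair $c_j,c_{j+1}$ can be spliced. Then the far ends of each such pair lie in a tight set. We show by induction that the far ends of $c_1,\dots,c_j$ lie in one tight set $X$. Given $X$, let $Y$ be a tight set for $c_j,c_{j+1}$. If $X\cap Y$ is not odd, then $X\setminus Y$ and $Y\setminus X$ are odd. Since $c_j$ joins $X\cap Y$ to a vertex outside $X\cup Y$, we get
\[
d(X\setminus Y)+d(Y\setminus X)\le d(X)+d(Y)-2<2g,
\]
contrary to (I1). So $X\cap Y$ and $X\cup Y$ are odd. Now $d(X\cap Y)+d(X\cup Y)\le 2g$ shows that $X\cup Y$ is tight, which completes the induction.

Thus a tight set $X$ contains all neighbors of $v$. But then $X\cup\{v\}$ is odd and has cut size $g-r<g$, a contradiction.\qed
\end{proof}

A \emph{bundle} is a sequence of cords between the same two vertices in which any two consecutive cords bound a two-sided face of $H$. The region between two cords of a bundle is a topological rectangle, with two of its sides on the discs.

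\begin{lemma}\label{lem:bundle}
If $H$ is not empty and all its vertices are in $T$, then $H$ has a bundle of $5u+2$ cords.
\end{lemma}
\begin{proof}
Take an innermost component $C$, so that all other components lie in one face $F$ of $C$. The two-sided faces of $C$ other than $F$ group its cords into bundles. Keep one cord from each of these bundles. In the resulting connected plane graph, $F$ has at least two sides and every other face has at least three. By Euler's formula, if the graph has $p$ vertices then it has at most $3p-5$ edges. Some vertex therefore meets at most five bundles. Its degree in $H$ is at least $g$ by (I1), so one of the bundles has at least $g/5=5u+2$ cords.\qed
\end{proof}

When no splice is available we \emph{merge}. Let $c_1,\dots,c_{5u+2}$ be a bundle between discs $X$ and $Y$. The cords $S=c_{2u+1}$ and $U=c_{3u+2}$ become exposed fences. The bundle has $u$ cords between them and $2u$ cords beyond each. Let $Q$ be the closed rectangle between $S$ and $U$.

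We set aside $K=L\cap Q$ and call it a \emph{core}. Of $K$, only the ticks of $S$ and $U$ remain live. By (I3), each older exposed fence lies either inside $Q$ or outside it. Those inside are the \emph{islands} of $K$, and they cease to be exposed. We say that $S$, $U$, and the islands \emph{border} $K$.

We then remove all cords between $X$ and $Y$ from $H$. We replace $X$ and $Y$ by the disc $X\cup Q\cup Y$, shrunk slightly so that it avoids $S$ and $U$, and extend the other cords at $X$ and $Y$ to reach it. The new vertex is not in $T$.

\begin{lemma}
A merge preserves (I1)--(I4).
\end{lemma}
\begin{proof}
We have contracted two vertices of $T$ to a vertex outside $T$. Every new $T$-cut is an old one, which gives (I1). Invariants (I2) and (I3) hold by construction.

For (I4), a path that starts on an older fence is covered by the old invariant, because $S$ and $U$ were cords. Now consider a live path from $S$ to $U$ or to a remaining cord. It cannot enter the interior of $Q$, and it avoids $X$ and $Y$. It must therefore leave the rectangle between $c_1$ and $S$ through $c_1$. On the way it crosses each of $c_1,\dots,c_{2u}$, at a tick. Paths from $U$ are symmetric.\qed
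\end{proof}

Every step removes a cord or a vertex, so eventually $H$ is empty. We need two facts about the fences that have been created by then.

\begin{lemma}\label{lem:far}
A path in a core $K$ between two different fences bordering $K$ has at least $u$ ticks in its interior, and at least $2u$ if one of the fences is an island. Moreover, every path in $D$ between ticks of two different fences has at least $u$ ticks in its interior.
\end{lemma}
\begin{proof}
If one fence is an island, apply (I4) just before the merge that created $K$. Otherwise the path joins $S$ to $U$, and it crosses the $u$ cords between them.

For the last claim, pass to a subpath that joins two different fences and has no tick of any fence in its interior. If it is still live at the end, (I4) applies. Otherwise, consider the first merge that sets aside one of its interior points. A live path can leave $Q$ only through a tick of $S$ or $U$. So the whole subpath lies in that core, and the first claim applies.\qed
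\end{proof}

\begin{lemma}\label{lem:start}
There is a coloring whose jumps are exactly the ticks of some set of fences.
\end{lemma}
\begin{proof}
Undo the steps in reverse order, and maintain a $T$-join of $H$, initially empty. When a splice is undone and the spliced cord is in the join, replace it by its two halves. When a merge is undone, the degrees of $X$ and $Y$ in the join have the same parity; if they are even, add $S$. The result is a $T$-join of the original $H$ whose ticks are exactly those of the fences that we added.\qed
\end{proof}

\subsection{Moving the switches}

The coloring of Lemma~\ref{lem:start} may be very bad, since an edge can cross one fence many times. We repair it one core at a time.

A \emph{portion} of a core $K$ is a component of $e\cap K$ for an edge $e$. Each end of a portion is an end of $e$ or a tick of a fence bordering $K$. These fences are disjoint and meet the portions only at their ends. Each of their ticks is the end of exactly one portion of $K$. A \emph{bow} of a fence is a portion with both ends on that fence. The next lemma is the only place where we use the topology of simple drawings.

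\begin{lemma}\label{lem:hull}
Let $K$ be a core created with fences $S$ and $U$. We can select at most one subcurve of each portion of $K$ so that the following hold.
\begin{enumerate}
\item Each crossing in $K$ is either interior to selected subcurves of both its edges, or lies on no selected subcurve.
\item The selected subcurves contain all ticks of $S$, no tick of $U$, and all or none of the ticks of each island.
\item Each bow is selected entirely or not at all.
\end{enumerate}
\end{lemma}
\begin{proof}
For a fence $f$ bordering $K$, let $W_f$ be the union of $f$ and its bows. This set is connected. We first prove the following claim.

\smallskip\noindent
$(*)$ \emph{Let $\alpha$ be a subcurve of a portion. If both ends of $\alpha$ lie in a connected set that avoids $W_f$, then $\alpha$ avoids $W_f$.}

\smallskip\noindent
The curve $\alpha$ avoids $f$, since $f$ meets portions only at their ends. Suppose that $\alpha$ meets a bow $\beta$ of $f$. The ends of $\alpha$ are not on $\beta$, so the two curves belong to different edges. As $D$ is simple, they cross exactly once. Now $\beta$ and the part of $f$ between its ends form a Jordan curve in $W_f$, and $\alpha$ crosses it exactly once. This curve separates the ends of $\alpha$, a contradiction.

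If $f'\ne f$, then $f'$ is connected and avoids $W_f$. Applying $(*)$ to the bows of $f'$ shows that the sets $W_f$ are pairwise disjoint.

Start with $R=W_S$, and apply two rules until $R$ stops growing:
\begin{itemize}
\item If $R$ meets $W_f$ for an island $f$, add $W_f$ to $R$.
\item If $R$ contains two points of a portion, add the subcurve between them.
\end{itemize}
The set $R$ stays connected. It also stays disjoint from $W_U$: under the first rule because the sets $W_f$ are disjoint, and under the second by $(*)$. Since $R$ is always a union of fences, crossings, and pieces of portions between crossings and portion ends, the process stops after polynomially many steps.

At the end, each $W_f$ is contained in $R$ or disjoint from it. A portion that meets $R$ does so in one subcurve or point. Select this intersection, prolonged slightly within the portion wherever possible. All three properties follow.\qed
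\end{proof}

\begin{lemma}\label{lem:color}
There is a coloring in which every jump is interior to a portion, no bow has a jump in its interior, every portion has at most two, and a portion that joins the fences $S$ and $U$ of its core has at most one.
\end{lemma}
\begin{proof}
Start from Lemma~\ref{lem:start}. Call a fence \emph{on} if all its ticks are jumps, and \emph{off} if none are. We process the cores from last to first, and keep every fence on or off.

Let $K$ be the current core, created with fences $S$ and $U$. If $U$ is on, reverse the colors on all portions of $K$. This toggles $U$, $S$, and all islands, and changes no other jump. If $S$ is now on, reverse the colors on the subcurves selected in Lemma~\ref{lem:hull}. By property~1 the result is a coloring. By property~2 we have toggled $S$ and some islands, but not $U$.

The only other new jumps are the ends of selected subcurves that are interior to their portions. There are at most two on a portion, none on a bow, and at most one on a portion with an end on $S$.

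Now $S$ and $U$ are off. They stay off, because the islands of a core are always older than the core itself. So at the end all fences are off.\qed
\end{proof}

\begin{theorem}\label{thm:round}
Given a simple drawing and a fractional casing $x$, we can compute in polynomial time a casing with fewer than $25\,x(e)+5$ switches on each edge~$e$.
\end{theorem}
\begin{proof}
Take the coloring of Lemma~\ref{lem:color}. The portions of $e$, over all cores, have disjoint interiors. At most two of them contain an end of $e$, and these have at most four jumps together. Any other portion with a jump joins two different fences. By Lemma~\ref{lem:far}, it has at least $u$ interior ticks for each of its jumps. By~(\ref{eq:ticks}) and $x(e)\le m$, the number of jumps on $e$ is at most
\[
\frac{n(e)}{u}+4\;\le\;25\,x(e)+\frac{10\,x(e)+2m}{u}+4\;<\;25\,x(e)+5 .
\]

With $u=14m$ there are $O(m)$ ticks on each arc. The live part, the discs, the cords, and the exposed fences form a plane map of polynomial size, which we update at each step. A valid splice is found by trying all consecutive pairs and computing a minimum $T$-cut~\cite{PR}. The proofs of the other lemmas are polynomial-time constructions.\qed
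\end{proof}

\begin{theorem}\label{thm:main}
Given a simple drawing and an integer $b(e)\ge0$ for each edge, we can in polynomial time either determine that no casing has at most $b(e)$ switches on every edge $e$, or find a casing with at most $25\,b(e)+4$ switches on every edge~$e$. In particular, {\sc MinMaxSwitches} in the weaving model has a polynomial-time algorithm that achieves at most $25\,\OPT+4$ switches per edge, and a $29$-approximation.
\end{theorem}
\begin{proof}
The conditions that $x$ be a fractional casing with $x(e)\le b(e)$ form a linear program. It can be solved by the ellipsoid method~\cite{GLS}, with minimum $T$-cuts for separation. If it is infeasible, so are the bounds. Otherwise apply Theorem~\ref{thm:round}. For {\sc MinMaxSwitches}, try the uniform bounds $b=0,1,2,\dots$ in turn. For the ratio $29$, first handle the case $\OPT=0$ by testing bipartiteness.\qed
\end{proof}

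It also follows that an edge with many switches can only be forced by an averaging argument.

\begin{corollary}
For a simple drawing, let $\lambda$ be the maximum, over all probability distributions on the edges, of the least average number of switches per edge that a casing can achieve. Then $\lambda\le\OPT<25\lambda+5$.
\end{corollary}
\begin{proof}
The first inequality is clear. By the minimax theorem, some random casing has at most $\lambda$ switches in expectation on each edge. Let $x_a$ be the probability that $a$ is a switch, and apply Theorem~\ref{thm:round}.\qed
\end{proof}

\section{Excluding short odd cycles}\label{sec:girth}

A drawing needs no switches if its crossing graph has no odd cycle. We now show that excluding only the short odd cycles already bounds the number of switches. We use a result of Chang, Conroy, Tan, and Zheng; Davies~\cite{Davies} independently proved a closely related statement. Call a connected vertex set of a graph a \emph{region}. In the \emph{contact graph} of a family of regions, two regions are adjacent if they share a vertex or contain adjacent vertices.

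\begin{lemma}[{\cite[Lemma 2.1]{CCTZ}}]\label{lem:cluster}
For every family of regions in a planar graph, the vertices can be partitioned into connected clusters with two properties. Any two regions that meet a common cluster are at distance at most $126$ in the contact graph. Any two vertices of a region are joined by a path that meets at most $753$ clusters.
\end{lemma}

\begin{theorem}
There is a constant $g_0$ such that every simple drawing whose crossing graph has no odd cycle of length at most $g_0$ has a casing with at most four switches per edge.
\end{theorem}
\begin{proof}
Let $\ell=20000$ and $g_0=504\ell+1$. Apply Lemma~\ref{lem:cluster} to $A$, with one region for the crossings of each edge. Two edges whose regions are in contact are at distance at most two in the crossing graph. So two edges that meet a common cluster are at distance at most $252$. Let $x_a=1/\ell$ if the arc $a$ joins different clusters, and $x_a=0$ otherwise.

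We claim that $x$ is a fractional casing. The arcs of a $T$-cut split into cycles of $A$. One of these, say $Z$, is itself a $T$-cut, so it contains a switch in every casing. Suppose that $Z$ has weight less than one. Then it meets at most $\ell$ clusters, and any two consecutive clusters along $Z$ meet a common edge. All edges through the crossings of $Z$ therefore lie in one ball of radius $252\ell$ in the crossing graph. By the choice of $g_0$, this ball induces a bipartite graph. Putting one side of the bipartition over the other gives a casing with no switch on $Z$, a contradiction.

Run the construction of Section~\ref{sec:approx} on $x$, with an even $u\ge\max(14m,30000)$. Since clusters are connected, any two ticks of one edge are joined by a path in $D$ that meets at most $754$ arcs of positive weight. This path has at most $754(g/\ell+2)<u$ ticks. By Lemma~\ref{lem:far}, no edge contains ticks of two different fences. So every portion is a bow or contains an end of its edge, and the coloring of Lemma~\ref{lem:color} has at most four jumps per edge.\qed
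\end{proof}

\section{Proving hardness}\label{sec:hard}

\subsection{Straight-line drawings}

Fix $s\ge1$, and call a casing \emph{admissible} if it has at most $s$ switches on every edge. A \emph{$t$-anchor} is an arrangement of segments with a distinguished segment $e$ that has two properties. First, admissible casings exist, and the least number of switches on $e$ in such a casing is $t$. Second, $e$ can be prolonged indefinitely beyond one end without creating a crossing.

\begin{lemma}
In the weaving model, a $t$-anchor exists for each $0\le t\le s$.
\end{lemma}
\begin{proof}
Some arrangements of $m$ segments need $\Omega(m^2)$ switches in total~\cite{EKMS}, so some have no admissible casing. Choose such an arrangement $\mathcal A_0$ with the fewest crossings, and discard its uncrossed segments. Let $e$ have an endpoint at a vertex of the convex hull. Shorten $e$ from its other end, one crossing at a time, to obtain $\mathcal A_1,\dots,\mathcal A_r$, where $e$ is uncrossed in $\mathcal A_r$. All of these have admissible casings. Let $t_i$ be the least number of switches on $e$ in an admissible casing of $\mathcal A_i$.

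A casing of $\mathcal A_{i+1}$ extends to $\mathcal A_i$ with at most one more switch on $e$ and none elsewhere. Indeed, at the restored crossing we let the other segment copy its state from a neighboring crossing, if it has one. Hence $t_1=s$ and $t_i\le t_{i+1}+1$. Since $t_r=0$, the sequence takes every value from $s$ down to $0$.\qed
\end{proof}

\begin{lemma}\label{lem:star}
In the stacking model with $s=1$, a $1$-anchor exists.
\end{lemma}
\begin{proof}
Draw a five-pointed star with segments $0,\dots,4$, so that segment $i$ crosses $i-2,i-1,i+1,i+2$ (modulo five) in this order. Shorten $0$ and $1$ so that they no longer cross $2$ and $4$, respectively. The crossing sequences are now
\[
0:(3,4,1),\quad 1:(0,2,3),\quad 2:(1,3,4),\quad 3:(1,2,4,0),\quad 4:(2,3,0).
\]
Let $e$ be segment $2$. It can be prolonged beyond its crossing with $4$, which is a tip of the star. The top-to-bottom order $1,2,3,4,0$ is admissible.

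Suppose that an admissible order has no switch on $2$. After reversing it if necessary, $2$ is above $1$, $3$, and $4$. Then $1$ cannot be above both $0$ and $3$, and $3$ cannot be above both $1$ and $0$. So $0$ is above $1$ and $3$, and hence also above $4$. The higher of $3$ and $4$ now passes under $2$, over the lower one, and under $0$. It has two switches, a contradiction.\qed
\end{proof}

\begin{theorem}
It is NP-complete to decide whether a straight-line drawing has a casing with at most $s$ switches per edge, for each fixed $s\ge1$ in the weaving model and for $s=1$ in the stacking model. In both models, {\sc MinMaxSwitches} is NP-hard to approximate within any factor below two.
\end{theorem}
\begin{proof}
Membership in NP is clear. We reduce from {\sc not-all-equal 3-sat}~\cite{Schaefer}.

Attach a tiny $t$-anchor to one end of a segment, so that the segment prolongs $e$. In an admissible casing, at most $s-t$ switches remain for the rest of the segment. Conversely, any casing of the rest with at most $s-t$ switches extends over the anchor: use an optimal casing of the anchor or its reverse, whichever avoids a switch at the junction. A \emph{wire} is a segment with an $s$-anchor. A \emph{test} is a segment with an $(s-1)$-anchor, or a bare segment if $s=1$.

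Outside its anchor a wire is always over or always under, so it has a Boolean state. Crossing wires have opposite states. A tree of crossing wires therefore carries one variable. It can bend and branch, and by inserting one more wire it can deliver either polarity.

Our tests are pairwise disjoint, and each crosses three wires. If these have states $a,b,c$ in this order, the test forbids exactly the case $a=c\ne b$. A test across wires with states $x,\overline y,z$ thus says that $x,y,z$ are not all equal. This is the clause gadget.

To let two signals cross, let one pass through on a wire with state $b$, and interrupt the other. On the left, provide wires with states $a$ and $\overline a$. On the right, provide wires with states $c$ and $\overline c$. Draw one test across $a,b,c$ and another across $\overline a,b,\overline c$. The first forbids $a=c\ne b$ and the second forbids $a=c=b$. Together they force $c=\overline a$ and leave $b$ free.

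Draw the incidence graph of the formula on a grid of polynomial size. Replace each variable and its edges by a tree of wires, and replace the clauses and crossings by these gadgets. The resulting drawing has polynomial size, and it has an admissible casing in the weaving model exactly when the formula is satisfiable.

In the stacking model we use the anchor of Lemma~\ref{lem:star}. An admissible order still yields a satisfying assignment. Given an assignment, place the wires that are over first, then the tests, and then the wires that are under. Insert the four other segments of each anchor directly above and below its wire, in the order of Lemma~\ref{lem:star} or its reverse. This order is admissible.\qed
\end{proof}

\subsection{Allowing repeated crossings}

Theorem~\ref{thm:main} does not extend to arbitrary curves. The reduction below adapts the coloring reduction of Chekuri and Khanna for vector scheduling~\cite{CK}. It represents choices by a cut through parallel paths, as in hardness proofs for min-max cuts~\cite{KasZ}.

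\begin{theorem}
If two edges may cross any number of times, {\sc MinMaxSwitches} has no polynomial-time constant-factor approximation in either model, unless $\mathrm{P}=\mathrm{NP}$.
\end{theorem}
\begin{proof}
Fix a constant $C\ge3$. Let $F$ be a graph on the vertices $1,\dots,n$, and let $1\le q\le n$. We build a drawing that depends on an even integer $B$, chosen below.

A \emph{pole} along a path is one edge that runs back and forth along it in $CB$ closely spaced \emph{passes}. Put a pole $P_0$ along the path $(0,0),(0,n+1),(q+1,n+1)$, and a pole $P_q$ along the segment from $(q,0)$ to $(q,n+2)$. Every pass of $P_0$ crosses every pass of $P_q$. For each vertex $v$ and $0<j<q$, put a pole $P_{v,j}$ along the segment from $(j,v)$ to $(j,v+\frac12)$. Write $P_{v,0}=P_0$ and $P_{v,q}=P_q$.

For each $C$-clique $N$ of $F$ and each $j\in\{1,\dots,q\}$, add an edge $e_{N,j}$ that visits the vertices $v\in N$ in increasing order. Each visit takes place in its own thin horizontal strip between heights $v$ and $v+\frac12$. The edge enters the strip from the left of $P_0$, zigzags in $B$ strokes that each cross all passes of $P_{v,j-1}$ and $P_{v,j}$, and returns to the left. We join the visits to the left of $P_0$, with a number of crossings that is polynomial in $n$ and independent of $B$.

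Suppose that $F$ has a proper coloring $\varphi$ with $q$ colors. Stack the poles $P_{v,j}$ with $j<\varphi(v)$ at the top, the other poles at the bottom, and the edges $e_{N,j}$ in between. The poles have no switches. A zigzag of $e_{N,j}$ has $B$ switches if $\varphi(v)=j$, and none otherwise. The first case occurs for at most one $v\in N$. The number of other switches on $e_{N,j}$ is bounded by a polynomial in $n$ that is independent of $B$. Choose $B$ at least this large. Then $\OPT\le2B$ in both models.

Now take any casing with fewer than $CB$ switches per edge. Each pole has a pass that is over at all its crossings or under at all of them. Choose such a pass, and call its state the state of the pole. Since $P_0$ and $P_q$ have different states, each $v$ has an index $j=\varphi(v)$ for which $P_{v,j-1}$ and $P_{v,j}$ have different states. If a $C$-clique $N$ had only the color $j$, then $e_{N,j}$ would have a switch in each of its $CB$ strokes. So $\varphi$ splits $F$ into $q$ parts without a $C$-clique. By the Erd\H{o}s--Szekeres bound for Ramsey numbers, each part can be colored with $O(n^{1-1/(C-1)})$ colors.

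Run an approximation algorithm with ratio below $C/2$ for every $q$, and take the least $q$ for which it finds a casing with fewer than $CB$ switches per edge. Then $q\le\chi(F)\le q\cdot O(n^{1-1/(C-1)})$. Approximating the chromatic number within $n^{1-\varepsilon}$ is NP-hard for every $\varepsilon>0$~\cite{Zuck}, so $\mathrm{P}=\mathrm{NP}$.\qed
\end{proof}

\section{Conclusions and Open Problems}

For straight-line and simple drawings in the weaving model, the best polynomial-time ratio for {\sc MinMaxSwitches} is a constant between $2$ and $29$, unless $\mathrm{P}=\mathrm{NP}$. Its exact value remains open. For straight-line drawings in the stacking model we have proved hardness, but we do not know whether a constant factor is possible. We also do not know whether Theorem~\ref{thm:main} extends to drawings in which any two edges cross at most twice.

\end{document}
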